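\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}

\title{Global Structure and Uniqueness of Steady\\ Gas Discharges with Secondary Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Morrow model of a steady gas discharge between parallel plates with secondary emission at the cathode. Strauss and Suzuki proved that, for almost all parameters, a curve of steady states leaves the sparking voltage and terminates in one of three ways. We construct such a curve for all parameters. Only two terminations remain, because the densities are bounded by the square of the voltage. We also find the critical gap length for states of arbitrarily high voltage, and their limiting profile. Under an explicit condition on the gas, which is sharp to leading order, we determine every positive steady state: there are none if Townsend's inequality fails, and there is exactly one for each current if it holds.
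\end{abstract}

\begin{description}
\item[{\it Keywords:}] gas discharge; secondary emission; sparking voltage; global bifurcation; uniqueness; quasi-neutral limit
\item[{\it 2020 Mathematics Subject Classification:}] 34B15; 34C23; 34E15; 76X05; 82D10.
\end{description}

\section{Introduction}

A gas between two electrodes begins to conduct when the voltage is high enough. Electrons ionize the molecules that they strike (the $\al$-mechanism), and ions release further electrons when they reach the cathode (the $\ga$-mechanism). This paper describes the steady discharges that the two mechanisms can sustain.

Let the anode be the plane $x=0$ and the cathode the plane $x=L$. In the Morrow model, the steady ion and electron densities $\rho_i,\rho_e$ and the potential $-\Phi$ satisfy
\begin{subequations}\label{model}
\begin{gather}
\pa_x(\rho_iu_i)=\pa_x(\rho_eu_e)=k_e\,h(|\pa_x\Phi|)\,\rho_e,\qquad \pa_x^2\Phi=\rho_i-\rho_e,\\
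\rho_iu_i=k_i\rho_i\pa_x\Phi,\qquad \rho_eu_e=-k_e(\rho_e\pa_x\Phi+\pa_x\rho_e),\\
\rho_i=\rho_e=\Phi=0\ \text{ at }x=0,\qquad \rho_eu_e=-\ga\rho_iu_i,\ \ \Phi=V_c\ \text{ at }x=L.
\end{gather}
\end{subequations}
Here $h(E)=E\al(E)$ and $\al(E)=ae^{-b/E}$, the constants $a,b,\ga,k_i,k_e$ are positive, and $V_c>0$ is the voltage. For each $V_c$ there is the trivial solution $(0,0,V_cx/L)$. A \emph{positive steady state} is a solution in $C^1\times C^2\times C^3$ with $\rho_i,\rho_e>0$ on $(0,L]$. Its \emph{current} is the constant $J=(\rho_iu_i-\rho_eu_e)/k_e$. We put
\[
\ka=\frac{k_e}{k_i},\qquad r=\frac ba,\qquad L_0=\frac1a\ln\Big(1+\frac1\ga\Big).
\]
The condition $L>L_0$ is \emph{Townsend's inequality} $\ga(e^{aL}-1)>1$.

Strauss and Suzuki \cite{SS2} introduced the \emph{sparking function}
\[
D(V_c)=\cosh\omega L+\frac{V_c}{2}\,\frac{\sinh\omega L}{\omega L}-\frac{\ga}{1+\ga}e^{V_c/2},
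\qquad -\omega^2=g(V_c):=h\Big(\frac{V_c}L\Big)-\frac{V_c^2}{4L^2}.
\]
It is real-analytic, and it is positive for small $V_c$. We call a root of $D$ \emph{admissible} if $g<\pi^2/L^2$ there. We say that the \emph{sparking voltage} exists if $D$ takes a negative value, and we define it by
\begin{equation}\label{spark}
V_c^\dagger=\inf\{V_c>0\,;\,D(V_c)<0\}.
\end{equation}
Because $D$ decreases strictly in $\ga$, this existence condition is equivalent to the one in \cite{SS2}. The sparking voltage of \cite{SS2} is the smallest root of $D$. It equals \eqref{spark} when that root is simple, hence for all but countably many $\ga$.

The main theorem of \cite{SS2} gives, for almost every $(a,b,\ga)$ with a sparking voltage, a curve of positive steady states that starts at that voltage. Along it the densities are unbounded, or the voltage is unbounded, or the curve returns to a trivial solution. The theorem does not say which case occurs. We prove the following.

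\begin{thm}\label{T1}
Let $a,b,\ga,L,k_i,k_e$ be any positive constants for which the sparking voltage exists. Then a continuous curve $\cK$ of positive steady states issues from the trivial solution with voltage $V_c^\dagger$, and one of two alternatives holds.
\begin{enumerate}[(A)]
\item The voltage tends to infinity along $\cK$. So do $\max\rho_i$ and $\max\rho_e$, unless both $L=L_0$ and $(a-b)L=1$.
\item $\cK$ ends at a trivial solution whose voltage is another admissible root of $D$.
\end{enumerate}
If $b\ge4a/e$, then the sparking voltage exists if and only if $L>L_0$, and (A) holds. For any $b$, (A) holds if $L$ is large enough, and (B) holds if $L$ is less than the length $L_*$ in Theorem \ref{T2}.
\end{thm}

The next theorem concerns all positive steady states, so it also applies to the curve of \cite{SS2}.

\begin{thm}\label{T2}
Let the parameters be arbitrary positive constants.
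\begin{enumerate}[(i)]
\item There is a constant $C$ such that $J+\rho_i+\rho_e\le CV_c^2$ for every positive steady state.
\item There is a length $L_*\in(0,L_0]$, given by \eqref{Lstar}, such that the voltages of the positive steady states are bounded if $L<L_*$ and unbounded if $L>L_*$. If $\ga\ge\ka$, then $L_*=L_0$.
\item Let $L\ne L_0$. Along any continuous curve of positive steady states on which $V_c\to\infty$, the ratio $J/V_c^2$ has a positive limit, and $\rho_i/V_c^2$ and $\rho_e/V_c^2$ converge in $L^1$ to the same nonzero function.
\item Every $V_c$ with $D(V_c)<0$ is the voltage of a positive steady state. If $L>L_0$, a curve of positive steady states runs from some admissible root to infinite voltage, and every current $J>0$ occurs on it.
\end{enumerate}
\end{thm}

When $b/a$ is large compared with $\ln\ka$, we find the whole solution set.

\begin{thm}\label{T3}
Assume that
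\begin{equation}\label{U}
r>1\qquad\text{and}\qquad \ln(1+\ka)\le r-2\ln r-1 .
\end{equation}
If $L\le L_0$, there is no positive steady state. If $L>L_0$, there is exactly one for each current $J>0$, and it depends analytically on $J$. As $J\to0$ it tends to the trivial solution with voltage $V_c^\dagger$. As $J\to\infty$ the ratio $V_c/\sqrt J$ has a positive limit.
\end{thm}

For example, \eqref{U} holds if $b\ge12a$ and $\ka\le400$. The mobility ratios quoted in \cite{SE} are $\ka\approx105$ for hydrogen and $\ka\approx286$ for nitrogen.

One might hope that the conclusion of Theorem \ref{T3} always holds. It does not. By Theorem \ref{T4} it fails for suitable $\ga$ and $L$ as soon as $r>1$ and $\ln(1+\ka)\ge r+2\ln r+3$, so \eqref{U} is sharp to leading order. Theorem \ref{T4} also shows that Theorem \ref{T1} would be false with the smallest root of $D$ in place of \eqref{spark}, that (B) can occur under Townsend's inequality, and that in the exceptional case of (A) there can be states of arbitrarily high voltage with bounded densities. We have no general criterion to decide between (A) and (B) when $b<4a/e$, $L\ge L_*$ and $D$ has several admissible roots.

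Section 2 reviews earlier work. In Section 3 we identify the positive steady states with a level set of a function $\ell$ of two real variables. Section 4 gives the behavior of $\ell$ at infinity. In Section 5 we prove Theorem \ref{T1} and complete the proof of Theorem \ref{T2}. In Section 6 we show that $\ell$ is monotone in one variable under \eqref{U}, which gives Theorem \ref{T3}. Section 7 contains the counterexamples, and Appendix A treats the roots of $D$.

\section{History and Notation}

The model goes back to Morrow \cite{Mo}, and Degond and Lucquin-Desreux \cite{DL} derived it from the Euler--Maxwell system. Suzuki and Tani proved local solvability in time \cite{ST1} and, without secondary emission, found the voltage at which the trivial solution loses stability \cite{ST2}. Strauss and Suzuki applied analytic global bifurcation theory to plates \cite{SS1,SS2} and to shells \cite{SS3,SS4}. Secondary emission is included in \cite{SS2} and \cite{SS4}. Both papers need a transversality condition and end with the three alternatives described above. Both also analyze the possibility that the voltage is unbounded while the densities stay bounded. For plates, our results show that this cannot happen when $L\neq L_0$. Local bifurcation and stability for a related model with ion diffusion are studied by He \cite{He}.

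Our starting point is taken from \v{S}ija\v{c}i\'c and Ebert \cite{SE}, who considered the classical model without electron diffusion. They fixed the current, integrated from the anode, and showed that the resulting gap length decreases with the anode field. This gives uniqueness for each current. They also noted that $L\ge L_0$ is necessary in their model. With electron diffusion all of these facts can fail, and Section 6 needs a different argument. The parity count in Section 5 is a planar form of the arguments of Rabinowitz \cite{Rab} and Dancer \cite{Da}. The limiting profile in Section 4, a quasi-neutral plasma between space-charge layers, is familiar in the physics of glow discharges \cite{Rai}.

From now on a prime denotes $\pa_x$, and $C,c$ denote positive constants that depend only on the parameters. We write
\[
E=\Phi',\qquad t=\frac bE,\qquad h_E=\frac{dh}{dE}=(1+t)\al,\qquad w_c=\frac1{1+\ga},\qquad w_*=\frac1{1+\ka},
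\]
and $z_\pm=\max\{\pm z,0\}$.

\section{Shooting from the Anode}

For $J\ge0$ and $\la>0$, consider the initial value problem
\begin{equation}\label{ivp}
\begin{gathered}
n'=v-En,\qquad w'=h(E)n,\qquad E'=J\Big(\frac{\ka w}E-n\Big),\qquad v:=1-w,\\
n(0)=w(0)=0,\qquad E(0)=\la .
\end{gathered}
\end{equation}
As long as $E>0$ and $w<1$, we have $0<n\le x$ for $x>0$, and $w$ increases strictly. With $q=En$ the equations become
\begin{equation}\label{qform}
n'=v-q,\qquad w'=\al q,\qquad \tfrac12(E^2)'=J(\ka w-q).
\end{equation}
The first of these gives $\int_0^xq\le x$. Hence
\begin{equation}\label{Ebd}
\la^2-2Jx\le E^2\le\la^2+2\ka Jx .
\end{equation}
The field cannot reach zero, because $E'\ge0$ whenever $E\le\ka w/x$. So the solution continues until $w=1$, or else for all $x$. Define
\[
\ell(J,\la)=\text{the first $x$ at which $w=w_c$},
\]
with $\ell=\infty$ if there is no such $x$. This function does not depend on $L$. It is continuous with values in $(0,\infty]$. Since $w'(\ell)>0$, it is real-analytic near each point where it is finite, including the points with $J=0$. On $[0,\ell]$ we will also use $y=n/v$ and $s=-\ln v$, which satisfy
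\begin{equation}\label{ys}
y'=p(y,E):=1-Ey+hy^2,\qquad s'=hy,\qquad s(\ell)=aL_0 .
\end{equation}

\begin{lem}\label{shoot}
Let $\cZ=\{(J,\la)\in[0,\infty)\times(0,\infty)\,;\,\ell(J,\la)=L\}$.
\begin{enumerate}[(a)]
\item The formulas $\rho_e=Jn$, $\rho_i=\ka Jw/E$, $\Phi=\int_0^xE$ map $\cZ$ homeomorphically onto the set formed by the positive steady states $(J>0)$ and the trivial solutions whose voltage $\la L$ is an admissible root $(J=0)$.
\item $\ell(0,\la)$ is finite. If $g(\la L)<\pi^2/L^2$, then $\ell(0,\la)-L$ has the sign of $D(\la L)$. Otherwise $\ell(0,\la)<L$.
\item If the sparking voltage exists, it is admissible and $\ell(0,\la)-L$ changes sign at $\la=V_c^\dagger/L$.
\end{enumerate}
\end{lem}

\begin{proof}
For $J=0$ the problem is linear. With $\omega^2=-g(\la L)$ its solution is
\[
n=e^{-\la x/2}\frac{\sinh\omega x}{\omega},\qquad v=e^{-\la x/2}\Big(\cosh\omega x+\frac\la2\,\frac{\sinh\omega x}\omega\Big).
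\]
Therefore $D(\la L)=e^{\la L/2}(w_c-w(L))$. If $g\le0$, then $v\to0$ as $x\to\infty$. If $g>0$, then $v(\pi/\sqrt g)<0$. If $g<\pi^2/L^2$, then $w$ increases strictly on $[0,L]$. These facts prove (b).

We have $D<0$ wherever $g=\pi^2/L^2$, and $g(0+)=0$. So $g<\pi^2/L^2$ on $(0,V_c^\dagger]$. The roots of $D$ are isolated, so $D$ changes sign at $V_c^\dagger$. This proves (c).

For (a), take a positive steady state. Then $E\rho_i=\ka\int_0^xh(|E|)\rho_e$, so $E\ge0$. Since $h(E)\le CE^2$, we get $EE'\le E\rho_i\le M\int_0^xE^2$ for some constant $M$. If $E(0)=0$, Gronwall's inequality gives $E\equiv0$, contrary to $V_c>0$. Thus $\la:=E(0)>0$. It follows that $E\rho_i>0$ on $(0,L]$, so $E>0$ on $[0,L]$. The current is $J=E\rho_e+\rho_e'+E\rho_i/\ka$, and the cathode condition says that $J=(1+\ga)(E\rho_i)(L)/\ka>0$. Hence $n=\rho_e/J$ and $w=E\rho_i/(\ka J)$ solve \eqref{ivp}, with $\ell=L$. The converse follows by substitution. The map is continuous, and so is its inverse $(J,\la)=(\rho_e'(0),\Phi'(0))$.
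\end{proof}

\begin{lem}\label{low}
For each $X>0$ there is a constant $C_X$, independent of $b$, such that $\ell(J,\la)\le X$ implies $J\le C_X\la^2$ and $\la\ge1/C_X$.
\end{lem}

\begin{proof}
If $J>0$, then \eqref{qform} gives
\[
w(x)\le a\int_0^xq=a\ka\int_0^xw+\frac{a(\la^2-E^2)}{2J}.
\]
By Gronwall's inequality, $w_c\le a\la^2e^{a\ka X}/(2J)$, which is the first bound. Now \eqref{Ebd} shows that $E/\la$ is bounded on $[0,\ell]$. The second bound follows from $w_c\le a\int_0^\ell En\le aX^2\max E$.
\end{proof}

In particular, $\ell(J,\cdot)$ tends to infinity at the left endpoint of each maximal interval on which it is finite. By analyticity, it is not equal to a finite constant on any interval.

\begin{lem}\label{apriori}
At every point of $\cZ$ we have $c\la\le V_c\le C\la$, $E\le C\la$ and $\rho_i+\rho_e\le CJ\le CV_c^2$. In particular, Theorem \ref{T2}(i) holds.
\end{lem}

\begin{proof}
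By Lemma \ref{low} and \eqref{Ebd}, $E\le C\la$ on $[0,L]$ and $E\ge\la/2$ on an interval $[0,c]$. This gives the bounds on $V_c$ and $J$. Next, $\rho_e=Jn\le JL$ and
\[
\rho_i'=\ka\al\rho_e-\rho_i(\rho_i-\rho_e)/E .
\]
So $\rho_i'\le\ka aJL$ wherever $\rho_i\ge JL$. Hence $\rho_i\le JL(1+\ka aL)$.
\end{proof}

\section{High Voltage}

As $\la\to\infty$ there are two regimes, depending on the size of $J/\la^2$. In the first, the field is nearly constant.

\begin{lem}\label{drift}
If $\la\to\infty$ and $J/\la^2\to0$, then $\la\,(\ell(J,\la)-L_0)\to1+(b-a)L_0$. The convergence is uniform for bounded $b$.
\end{lem}

\begin{proof}
We work on $[0,\min\{\ell,L_0+1\}]$, where all the following estimates are uniform. By \eqref{Ebd}, $E/\la\to1$. Hence $n\le2/\la$, and $Y=\la y$ is bounded. By \eqref{ys}, $Y'=\la(1-Y+o(1))$. Therefore
\begin{equation}\label{Ys}
Y=1-e^{-\la x}+o(1),\qquad s'=a(1-e^{-\la x})+o(1).
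\end{equation}
Thus $s=ax+o(1)$ and $\ell\to L_0$. The equations \eqref{ys} imply $1=y'+(1/\al-y)s'$. Integration over $[0,\ell]$ gives the exact identity
\begin{equation}\label{ident}
\la(\ell-L_0)=Y(\ell)+\int_0^\ell\Big\{\frac\la a(e^{b/E}-1)-Y\Big\}s'\,dx .
\end{equation}
By \eqref{Ys}, the right side tends to $1+(b/a-1)aL_0$.
\end{proof}

In the second regime $\la^2/(2J)$ tends to a number $\zeta\in(0,\infty)$. The limit problem is
\begin{equation}\label{limit}
z'=(1+\ka)w-1,\qquad
w'=\begin{cases}a(1-w)&\text{where }z>0,\\ a\ka w\,e^{bz/(\ka w)}&\text{where }z<0,\end{cases}
\qquad z(0)=\zeta,\ \ w(0)=0 .
\end{equation}
We seek a Lipschitz solution for which $z$ has finitely many zeros, on an interval where $w\le1$. Then $w$ increases strictly, so $z$ is strictly convex. Hence the solution is unique and is obtained as follows. At first
\[
w=1-e^{-ax},\qquad z=\zeta+P(x),\qquad P(x):=\ka x-(1+\ka)(1-e^{-ax})/a .
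\]
If $z$ reaches zero with $z'<0$, the second equation for $w$ takes over. We call the interval where $z<0$ the \emph{plasma zone}. If $z$ returns to zero, then $z'>0$ there, and the first equation applies from then on. Let $\ell_\infty(\zeta)\in(0,\infty]$ be the first $x$ at which $w=w_c$.

\begin{lem}\label{plasma}
If $J\to\infty$ and $\la^2/(2J)\to\zeta\in(0,\infty)$, then $\ell(J,\la)\to\ell_\infty(\zeta)$. If in addition $(J,\la)\in\cZ$, then
\[
\frac{V_c}{\sqrt J}\to\int_0^L\sqrt{2z_+}\,dx,\qquad \frac{\rho_i}J\to z_-\ \text{ and }\ \frac{\rho_e}J\to z_-\ \text{ in }L^1(0,L).
\]
\end{lem}

\begin{proof}
Fix $X>0$ and work on $[0,X_J]$, where $X_J=\min\{\ell,X\}$. Put $z_J=E^2/(2J)-n$. By \eqref{qform}, $z_J'=(1+\ka)w-1$. Furthermore,
\[
q'=\frac{Jn}E(\ka w-q)+E(v-q).
\]
So $q\le1+\ka$, and $w'=\al q$ is bounded. Along a subsequence, $X_J\to X^*>0$ and $(z_J,w)$ converges uniformly to a Lipschitz pair $(z,\bar w)$ with $z'=(1+\ka)\bar w-1$ and $z(0)=\zeta$. Since $n^2\cdot E^2/(2J)=q^2/(2J)\to0$, the smaller of $n$ and $E^2/(2J)$ tends to zero. Thus
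\begin{equation}\label{split}
n\to z_-,\qquad E^2/(2J)\to z_+\qquad\text{uniformly.}
\end{equation}

On a compact subinterval of $\{z>0\}$ we have $\al\to a$ and $n\to0$. Integrating $w'=\al q$ and $q=v-n'$, we obtain $\bar w'=a(1-\bar w)$ there. In particular, $\bar w>0$ for $x>0$. Now $E\to\infty$ near $x=0$, and $E'\ge0$ whenever $E\le\ka w/X$. So $E$ and $\al$ have positive lower bounds independent of $J$. On an interval where $z\equiv0$, the same integration would therefore show that $\bar w$ increases strictly, contrary to $z'=0$. Hence the convex function $z$ has at most two zeros.

On a compact subinterval of $\{z<0\}$, the field $E=q/n$ is bounded and satisfies
\[
E'=\frac{Jn}E\Big(\frac{\ka w}n-E\Big).
\]
The rate $Jn/E$ tends uniformly to infinity, and $\ka w/n\to\ka\bar w/|z|$ uniformly. So $E\to\ka\bar w/|z|$ locally uniformly in $\{z<0\}$. There the equation $w'=h(E)n$ passes to the limit and gives the second case of \eqref{limit}.

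Thus $(z,\bar w)$ is the solution of \eqref{limit}. The function $\bar w$ increases strictly, it is at most $w_c$, and it equals $w_c$ at $X^*$ if $X^*<X$. So $X^*=\min\{\ell_\infty(\zeta),X\}$. As $X$ is arbitrary, $\ell\to\ell_\infty(\zeta)$. The limits of $V_c$ and $\rho_e$ follow from \eqref{split}. Finally, $\rho_i/J=\ka w/E$ tends to $z_-$ wherever $z\ne0$, and it is bounded by Lemma \ref{apriori}.
\end{proof}

Lemma \ref{plasma} allows $\la^2/(2J)$ to vary, so a diagonal argument shows that $\ell_\infty$ is continuous. By Lemma \ref{low}, $\ell_\infty(\zeta)\to\infty$ as $\zeta\to0$. For $\zeta\ge\zeta_0:=-\min_{[0,L_0]}P$, no plasma zone forms before $w=w_c$, and $\ell_\infty(\zeta)=L_0$. Hence we may define
\begin{equation}\label{Lstar}
L_*=\min_{\zeta>0}\ell_\infty(\zeta)\in(0,L_0].
\end{equation}
For $\zeta<\zeta_0$ the plasma zone begins at a value $w_1<\min\{w_*,w_c\}$ of $w$, which increases with $\zeta$. In that zone $n=-z$, regarded as a function of $w$, solves
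\begin{equation}\label{scalar}
\frac{dn}{dw}=\frac{1-(1+\ka)w}{a\ka w}\,e^{bn/(\ka w)},\qquad n(w_1)=0 .
\end{equation}

\begin{lem}\label{noint}
If $L\ne L_0$, the set $\{\zeta\,;\,\ell_\infty(\zeta)=L\}$ contains no interval.
\end{lem}

\begin{proof}
Only $\zeta<\zeta_0$ need be considered. Solutions of \eqref{scalar} do not cross, so $n(w)$ decreases as $\zeta$ increases. Hence the values of $\zeta<\zeta_0$ for which the plasma zone ends before $w=w_c$ form an interval $(\zeta_1,\zeta_0)$, possibly empty. On it both switches in \eqref{limit} are transversal, so $\ell_\infty$ is analytic. Since $\ell_\infty\to L_0$ as $\zeta\to\zeta_0$, it is not equal to $L$ on any subinterval.

On $(0,\zeta_1)$, compare two values of $\zeta$ with finite $\ell_\infty$. At each $w<w_c$, the larger $\zeta$ gives at least as large a value of $w'$. Indeed, its plasma zone starts later, $\ka w<1-w$ for $w<w_*$, and its $n$ is smaller. The inequality is strict between the two values of $w_1$. So $\ell_\infty=\int_0^{w_c}dw/w'$ decreases strictly where it is finite.
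\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Take positive steady states with $V_c\to\infty$. By Lemmas \ref{low} and \ref{apriori}, $\la\to\infty$ and $\la^2/(2J)\ge c$. Let $\zeta\in(0,\infty]$ be a limit point of $\la^2/(2J)$. If $\zeta=\infty$, then $L=L_0$ by Lemma \ref{drift}. Otherwise $L=\ell_\infty(\zeta)$ by Lemma \ref{plasma}. In both cases $L\ge L_*$.

Conversely, let $L>L_*$, and let $\zeta_*$ attain the minimum in \eqref{Lstar}. For large $J$ we have $\ell(J,\sqrt{2J\zeta_*})<L$, while $\ell(J,\la)>L$ for small $\la$. So each large $J$ is the current of a positive steady state, and $V_c\ge c\sqrt J$. If $\ga\ge\ka$, then $w\le w_c\le w_*$ gives $w'\le a(1-w)$ in \eqref{limit}, so $L_*=L_0$. This proves (ii).

In (iii), the limit points of $\la^2/(2J)$ along the curve form a connected subset of $\{\ell_\infty=L\}$. By Lemma \ref{noint} there is only one, so Lemma \ref{plasma} applies. The function $z_-$ is not identically zero on $[0,L]$, since otherwise $L=L_0$.
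\end{proof}

\section{Global Bifurcation}

We use the following standard consequence of the Weierstrass preparation theorem and Puiseux's theorem; see \cite{KP}. Suppose that a real-analytic function of two variables vanishes at a point but not identically. Then, in a small disc about that point, its zero set consists of the point and finitely many arcs, possibly none. The arcs join the point to the boundary circle, and away from the point they are analytic and disjoint.

Apply this to $\ell-L$ at the points of $\cZ$ with $J>0$, and to $J(\ell-L)$ at those with $J=0$. Neither function vanishes identically, by the remark after Lemma \ref{low}. Thus $\cZ$ is a locally finite graph. Its points on the axis $J=0$ are isolated on that axis, and we count them as vertices. We add vertices if necessary so that all edges are compact. Let $\cG$ be the graph obtained by deleting the edges across which $\ell-L$ does not change sign.

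\begin{lem}\label{graph}
\begin{enumerate}[(a)]
\item The vertices of odd degree in $\cG$ are exactly the points $(0,\la)$ at which $\ell(0,\cdot)-L$ changes sign.
\item A finite component of $\cG$ contains an even number of them.
\item In an infinite component, each vertex is the start of an infinite simple path, and $V_c\to\infty$ along that path.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), count the sign changes of $\ell-L$ around a small circle or semicircle centered at the vertex. Part (b) holds for every finite graph. The path in (c) exists by K\"onig's lemma. By Lemma \ref{low}, $\cZ\cap\{\la\le M\}$ is compact for every $M$, so it meets only finitely many edges. Hence $\la\to\infty$ along the path, and $V_c\ge c\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{shoot}(c), the vertex $(0,V_c^\dagger/L)$ has odd degree. By Lemma \ref{graph}, a simple path leads from it either to another odd vertex or to infinite voltage. If the path returns to the axis $J=0$, we stop it at its first return and obtain (B). Otherwise $V_c\to\infty$ along a curve of positive steady states.

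In the latter case, suppose that $L=L_0$ and $(a-b)L=1$ do not both hold. By Lemma \ref{drift}, $J\ge c\la^2$ once $\la$ is large. Then $\rho_i(L)=\ka Jw_c/E(L)\ge c\la$. Moreover,
\[
(1-w_c)L\le\int_0^Lv=n(L)+\int_0^LEn\le C\la\max n,
\]
so $\max\rho_e\ge c\la$ as well. This is (A).

If $V_c^\dagger$ is the only admissible root, then (B) is impossible. By Lemma \ref{mono0}, this is so when $b\ge4a/e$ or $L$ is large. That lemma also gives the criterion $L>L_0$. If $L<L_*$, then (A) is impossible by Theorem \ref{T2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
Let $D(V)<0$. Then $\ell(0,V/L)<L$, whereas $\ell(0,\la)>L$ for small $\la$. So the number of odd vertices with $\la<V/L$ is odd, and some component of $\cG$ contains an odd number of them. That component is infinite or contains an odd vertex with $\la>V/L$. In either case the voltage, which is continuous on it, takes the value $V$. This happens at a point with $J>0$, because $(0,V/L)\notin\cZ$.

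If $L>L_0$, then $\ell(0,\la)<L$ for all large $\la$ by Lemma \ref{drift}. So there are finitely many vertices on the axis, and the number of odd ones is odd. One of these therefore lies in an infinite component. Take an infinite simple path from it, and discard the part before the last vertex on the axis. Along the rest $V_c\to\infty$, and $J\to\infty$ by Theorem \ref{T2}(iii).
\end{proof}

\section{Uniqueness}

In this section we assume \eqref{U}, that is, $r>1$ and $(1+\ka)r^2\le e^{r-1}$. We fix $(J,\la)$ with $\ell<\infty$ and work on $[0,\ell]$. Our goal is to prove that $\pa_\la\ell<0$.

Since $r^2\ge e^{r-1}$ on $[1,3]$, we have $r>3$. Since $(1+t)^3e^{-t}$ decreases for $t\ge2$,
\begin{equation}\label{U1}
(1+\ka)(1+t)^3e^{-t}\le r\qquad\text{for }t\ge r-1 .
\end{equation}
Define $R(\nu)=\nu E-\nu^2-h(E)=-\nu^2p(1/\nu,E)$. A calculation gives
\begin{equation}\label{Rpos}
\begin{aligned}
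R\Big(\frac b{1+t}\Big)&=\frac{b^2}{t(1+t)^2}\Big\{1-\frac{(1+t)^2e^{-t}}r\Big\}>0&&\text{for all }t>0,\\
R(a)&=aE\Big\{1-e^{-t}-\frac tr\Big\}>0&&\text{for }0<t\le r-1 .
\end{aligned}
\end{equation}
The first inequality holds because $(1+t)^2e^{-t}\le4/e$. In the second, the expression in braces is concave, vanishes at $t=0$, and equals $1/r-e^{1-r}>0$ at $t=r-1$.

The proof rests on the Lipschitz function
\[
\mu(x)=\min\Big\{a,\ \frac b{1+t}\Big\}.
\]
It equals $a$ where the field is strong ($t\le r-1$) and $b/(1+t)$ where the field is weak ($t\ge r-1$).

\begin{lem}\label{barrier}
The function $\chi=1-\mu y$ is positive on $[0,\ell]$, and $\chi'\ge(hy-\mu)\chi$ almost everywhere.
\end{lem}

\begin{proof}
By \eqref{ys}, $\chi'=(hy-\mu)\chi+y\,(R(\mu)-\mu')$. Also $\chi(0)=1$. So the conclusion holds on any interval $[0,x_1]$ on which $\mu'\le R(\mu)$ almost everywhere.

Where $t\le r-1$, this inequality holds almost everywhere by \eqref{Rpos}. Put $f=E'/E^2$, so that $t'=-bf$. Where $t>r-1$ we have $\mu'=b^2f/(1+t)^2$, and the inequality becomes $tf\le1-(1+t)^2e^{-t}/r$. By \eqref{U1}, it is enough to prove that
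\begin{equation}\label{fF}
f<F(t):=\frac1{1+t}+\frac{\ka te^{-t}}r\qquad\text{wherever }t\ge r-1 .
\end{equation}

Suppose that $x_1$ is the first point at which \eqref{fF} fails. Then $x_1>0$, because $f(0)=0$. The conclusion of the lemma holds on $[0,x_1]$. Since $f(x_1)>0$, we have $t>r-1$, and hence $f<F(t)$, just to the left of $x_1$. Therefore $f=F$ and $(f-F(t))'\ge0$ at $x_1$.

On the other hand, differentiating $f=J(\ka w-En)/E^3$ and using $\al/E=te^{-t}/r$, we find
\[
f'=\frac{Jn}E\Big\{\frac{\ka te^{-t}}r+1-\frac1{Ey}-f\Big\}-3Ef^2 .
\]
At $x_1$ the inequality $\mu y<1$ means that $1-1/(Ey)<1/(1+t)$. So the expression in braces is negative there. Since $(F(t))'=-Eft\,dF/dt$ and $t\,dF/dt\le F$, we obtain
\[
(f-F(t))'\le-3EF^2+EF^2<0\qquad\text{at }x_1 .
\]
This contradiction proves \eqref{fF}.
\end{proof}

Let a dot denote $\pa_\la$ at fixed $x$ and $J$. For $x>0$ define
\[
\xi=\dot s/s',\qquad \phi=y'\xi-\dot y,\qquad \psi=\dot E-E'\xi,\qquad \Delta=y'\psi+E'\phi=y'\dot E-E'\dot y .
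\]
Thus $-\xi$, $-\phi$ and $\psi$ are the $\la$-derivatives of $x$, $y$ and $E$ at fixed $s$. In particular,
\begin{equation}\label{dell}
\pa_\la\ell=-\xi(\ell).
\end{equation}
Write the equation for the field as $E'=Q(y,s,E):=J\{\ka(1-e^{-s})/E-e^{-s}y\}$. Differentiating this equation and \eqref{ys}, we obtain
\begin{subequations}
\begin{align}
\xi'&=\frac{1+t}E\psi-\frac\phi y,\label{xi}\\
\phi'&=p_y\phi-p_E\psi+y'\xi'=\Big(hy-\frac1y\Big)\phi+\frac{1+t-by}E\psi,\label{phi}\\
\psi'&=Q_E\psi-Q_y\phi-E'\xi'=\Big(Q_E-\frac{(1+t)E'}E\Big)\psi+\frac{J\ka w}{Ey}\phi,\label{psi}\\
\Delta'&=(p_y+Q_E)\Delta+Q_s\,s'\phi,\qquad Q_s=Jv\Big(\frac\ka E+y\Big)\ge0 .\label{Delta}
\end{align}
\end{subequations}
As $x\to0$ we have $\dot y=O(x^2)$, $s'=h(\la)x+O(x^2)$ and $\dot s=\frac12h_E(\la)x^2+O(x^3)$. So both $\xi$ and $\phi$ equal $h_E(\la)x/(2h(\la))+O(x^2)$, while $\psi\to1$ and $\Delta\to1$.

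\begin{lem}\label{order}
The functions $\phi$ and $\psi$ are positive on $(0,\ell]$.
\end{lem}

\begin{proof}
By \eqref{psi} and \eqref{Delta}, $\psi$ and $\Delta$ stay positive as long as $\phi\ge0$. Suppose that $x_1$ is the first zero of $\phi$ in $(0,\ell]$. There $y'\psi=\Delta>0$, so $p(y,E)>0$.

We claim that $y<(1+t)/b$ at $x_1$. If $t\ge r-1$, this is Lemma \ref{barrier}. If $t<r-1$, that lemma gives $y<1/a$. By \eqref{Rpos}, the convex function $p(\cdot,E)$ is negative at $(1+t)/b$ and at $1/a$, hence between them. So the claim holds in this case too. Now \eqref{phi} gives $\phi'(x_1)>0$, which is impossible at a first zero.
\end{proof}

\begin{lem}\label{mono}
$\pa_\la\ell(J,\la)<0$ wherever $\ell$ is finite.
\end{lem}

\begin{proof}
By \eqref{xi}, \eqref{phi} and Lemmas \ref{barrier} and \ref{order}, almost everywhere
\[
\Big(\xi-\frac\phi\chi\Big)'\ge
\Big\{-\frac1y-\frac{hy-1/y}\chi+\frac{hy-\mu}\chi\Big\}\phi+\frac{(1+t)\chi-(1+t-by)}{E\chi}\,\psi .
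\]
The coefficient of $\phi$ vanishes identically. The coefficient of $\psi$ equals $y\{b-(1+t)\mu\}/(E\chi)\ge0$. Since $\xi-\phi/\chi\to0$ as $x\to0$, we conclude that $\xi\ge\phi/\chi>0$. Now use \eqref{dell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $J\ge0$. On each maximal interval where $\ell(J,\cdot)$ is finite, it decreases strictly, and it tends to infinity at any finite endpoint. So no such interval has a finite right endpoint. By Lemma \ref{drift} there is exactly one such interval, and on it $\ell$ decreases from $\infty$ to $L_0$.

Thus $\ell(J,\la)=L$ has no solution if $L\le L_0$, and it has exactly one solution $\la(J)$ if $L>L_0$. By the implicit function theorem, $\la(J)$ is analytic on $[0,\infty)$. By Lemma \ref{shoot}, $\la(0)=V_c^\dagger/L$. The limit as $J\to\infty$ follows from Theorem \ref{T2}(i) and (iii).
\end{proof}

\section{Counterexamples}

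\begin{thm}\label{T4}
\begin{enumerate}[(a)]
\item Suppose that $\ka>re^{r+1}\ln(1+\ka)$. If $\ga$ is small enough, then $L_*<L_0$. For $L_*<L<L_0$, each large $J$ is the current of at least two positive steady states. If also $r\ge4/e$, these states exist although $D$ has no root.
\item For some parameters with $L>L_0$, no positive steady state lies near the trivial solution whose voltage is the smallest root of $D$. For some other parameters with $L>L_0$, the curve $\cK$ must satisfy (B).
\item If $aL=aL_0=3/2$, $b=a/3$ and $\ka\ge1$, there are positive steady states with $V_c\to\infty$ and bounded densities.
\end{enumerate}
\end{thm}

The hypothesis of (a) holds if $r>1$ and $\ln(1+\ka)\ge r+2\ln r+3$. Indeed, $\ka/\ln(1+\ka)$ is increasing, and $r+2\ln r+3\le4r$.

\begin{proof}
(a) Let $n(w)$ solve the differential equation in \eqref{scalar} with
\[
n(w_*)=n_*:=(1+1/r)(1-w_*)/a .
\]
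As $w$ decreases from $w_*$, so does $n$. It vanishes at some $w_1>0$, because $1/w$ is not integrable at zero. So this is the plasma zone for $\zeta=-P(x_1)>0$, where $1-e^{-ax_1}=w_1$.

For $w_*\le w\le1$ we have $n\le n_*$ and $bn_*/\ka=(r+1)w_*$. By the convexity of the exponential,
\[
-a\frac{dn}{dw}\le e^{(r+1)w_*/w}\le1+e^{r+1}\frac{w_*}w .
\]
Integrating, and using the hypothesis and $\ka w_*=1-w_*$, we get
\[
a(n_*-n(w))\le1-w_*+e^{r+1}w_*\ln(1+\ka)<an_* .
\]
Thus the plasma zone persists until $w=1$. Since $w'$ has a positive lower bound in it, this happens at a finite point $x^0$, which does not depend on $\ga$. So $L_*\le x^0<L_0$ for small $\ga$.

Let $L_*<L<L_0$ and let $J$ be large. By Lemmas \ref{low}, \ref{plasma} and \ref{drift}, $\ell(J,\la)-L$ is positive for small $\la$, negative for some $\la$, and positive for large $\la$. This gives two solutions. The last statement follows from Lemma \ref{mono0}.

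(b) Fix $a$. For $b=\la=a$ we have $g=a^2(1/e-1/4)>0$, so $\ell(0,a)<\pi/\sqrt g$. Fix $\ga$ so small that this bound is less than $L_0$. By Lemma \ref{drift}, there is $\bar\la>a$ such that $\ell(0,\bar\la)>L_0$ for all $b\in[a,2a]$. By Lemma \ref{low}, the minimum
\[
m(b)=\min_{0<\la\le\bar\la}\ell(0,\la)
\]
is attained and is continuous in $b$. We have $m(a)<L_0$, and $m(2a)>L_0$ by Lemma \ref{mono0}. Take $b$ slightly larger than the last zero of $m-L_0$ in $[a,2a]$. Then $L_0<m(b)<\ell(0,\bar\la)$.

Put $L=m(b)$, and let $\la_1$ be the smallest minimizer. Then $\la_1L$ is the smallest root of $D$, and $\la_1$ is a strict local minimum point of $\ell(0,\cdot)$. None of this involves $\ka$. By Lemma \ref{dJ} we can choose $\ka$ so that $\pa_J\ell(0,\la_1)>0$. Then $\ell>L$ on a closed half-disc centered at $(0,\la_1)$, except at the center. This proves the first statement.

Now replace $L$ by a slightly larger length $L'$. We still have $\ell>L'$ on the semicircle and on the part of the axis $J=0$ below the half-disc, whereas $\ell(0,\la_1)<L'$. So $\cK$ starts inside the half-disc and cannot leave it. Hence (B) holds.

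(c) Let $J=\nu\la$, where $\nu\ge0$ is bounded and $\la\to\infty$. We carry the proof of Lemma \ref{drift} one order further. By \eqref{qform} and \eqref{Ys}, $E=\la+\nu P(x)+o(1)$ uniformly. Write $Y=1-e^{-\la x}+Y_1/\la$. Then
\[
Y_1'/\la+Y_1=(h/\la)Y^2-(E-\la)Y,\qquad Y_1(0)=0 .
\]
So $Y_1$ is bounded, and $Y_1=a-\nu P+o(1)$ uniformly away from $x=0$. We also have
\[
\la\{\la(e^{b/E}-1)-b\}=\frac{b^2}2-b\nu P+o(1),\qquad \int_0^\ell\la e^{-\la x}s'\,dx\to\frac a2 .
\]
Since $(a-b)L_0=1$, we may subtract $0=1+\int_0^\ell(b/a-1)s'\,dx$ from \eqref{ident}. Multiplying the result by $\la$, we find
\begin{align*}
\la^2(\ell-L_0)&=a-\nu P(L_0)+\frac a2+\int_0^{L_0}\Big\{\frac{b^2}2-a^2+(a-b)\nu P\Big\}dx+o(1)\\
&=\frac a{12}-\frac\nu{L_0}\int_0^{L_0}xP'(x)\,dx+o(1).
\end{align*}
For $\ka\ge1$, the last integral is at least $a^{-2}\int_0^{3/2}x(1-2e^{-x})\,dx>0$. By the intermediate value theorem, for each large $\la$ there is a bounded $\nu>0$ with $\ell(\nu\la,\la)=L_0$. For these states $\rho_e=\nu\la n$ and $\rho_i=\ka\nu\la w/E$ are bounded, while $V_c\ge c\la$.
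\end{proof}

\appendix
\section{Roots of the Sparking Function}

Here $J=0$, so that $E\equiv\la$ and $t=b/\la$. By \eqref{ys}, $y$ solves an autonomous equation with $y'(0)=1$, so it increases strictly. Let a dot denote either $\pa_\la$ or $\pa_J$ at $(0,\la)$. In the first case $\dot E=1$, and in the second $\dot E=\int_0^x(\ka w/\la-n)$. In both cases
\[
\dot n'=-\dot w-\la\dot n-n\dot E,\qquad \dot w'=h\dot n+h_En\dot E .
\]
The derivative of $v(\ell-x)\dot w(x)+h\,n(\ell-x)\dot n(x)$ is therefore $K\dot E$, where
\[
K(x)=n(x)\,v(\ell-x)\,\{h_E-h\,y(\ell-x)\}.
\]
Consequently
\begin{equation}\label{kernel}
w'(\ell)\,\dot\ell=-\dot w(\ell)=-\int_0^\ell K\dot E\,dx .
\end{equation}

\begin{lem}\label{mono0}
If $b\ge4a/e$, then $\ell(0,\cdot)$ decreases strictly from $\infty$ to $L_0$. In that case $D$ has no root if $L\le L_0$, and it has exactly one root, which is simple, if $L>L_0$. For any $b$, there is exactly one admissible root if $L$ is large enough.
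\end{lem}

\begin{proof}
We compute $h\,p(h_E/h,\la)=\al\{a(1+t)^2e^{-t}-b\}$. Suppose that $(1+t)^2e^{-t}\le r$. Then $p(\cdot,\la)$ has a zero in $(0,h_E/h]$, and $y$ stays below it. So $K>0$ on $(0,\ell)$, and $\pa_\la\ell<0$ by \eqref{kernel}.

If $r\ge4/e$, this applies to every $\la$. The limits at $0$ and $\infty$ are given by Lemmas \ref{low} and \ref{drift}. Moreover $g\le0$ in this case, so every root is admissible. The root is simple because $\dot w(\ell)\neq0$.

For any $r$, the condition $(1+t)^2e^{-t}\le r$ holds on some interval $0<\la\le\la_0$. On $[\la_0,\infty)$ the function $\ell(0,\cdot)$ is bounded. So it takes each large value exactly once.
\end{proof}

\begin{lem}\label{dJ}
If $\pa_\la\ell(0,\la)=0$, then $\pa_J\ell(0,\la)>0$ for all sufficiently small $\ka$.
\end{lem}

\begin{proof}
By \eqref{kernel}, $\int_0^\ell K=0$. The factor in braces in $K$ increases strictly with $x$. So there is $x_0$ such that $K<0$ on $(0,x_0)$ and $K>0$ on $(x_0,\ell)$. At $J=0$ the functions $n$ and $w$ do not depend on $\ka$, and $w/n$ is bounded on $(0,\ell]$. Hence $\dot E=\int_0^x(\ka w/\la-n)$ decreases strictly if $\ka$ is small. Then
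\[
\int_0^\ell K\dot E\,dx=\int_0^\ell K\,\{\dot E-\dot E(x_0)\}\,dx<0,
\]
and \eqref{kernel} gives the result.
\end{proof}

\end{document}
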